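# Three samples per state: a short proof that equivalence of linear tree transducers over a free group is in P

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löbel, Luttenberger and Seidl proved that equivalence of deterministic linear tree transducers with output in a free group is decidable in polynomial time. Their proof analyses periodic output languages, rewrites both transducers into an ordered form, and applies Plandowski's test-set theorem for context-free languages. We give a proof that needs none of these steps. It collects at most three sample outputs for each state of a product automaton and checks one identity per rule on these samples. The only subroutine is the equality test for compressed words in a free group.

## 1. Introduction

### The theorem

Let $F$ be the free group on a finite alphabet $A$, and let $\Sigma$ be a finite ranked alphabet. A (total, deterministic) *linear tree transducer* $M$ has a finite set of states. For each state $q$ and each $f\in\Sigma$ of rank $m$, it has one rule

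$$q(f(x_1,\dots,x_m))\to w_0\,q_1(x_{\sigma(1)})\,w_1\cdots q_k(x_{\sigma(k)})\,w_k ,$$

where $w_i\in F$ and $\sigma\colon\{1,\dots,k\}\to\{1,\dots,m\}$ is injective. Thus subtrees may be reordered or deleted, but not copied. The rules define the output $q(t)\in F$ by recursion on the tree $t$. The transducer also has an *axiom*, either $M(t)=\alpha\,q_0(t)\,\beta$ or $M(t)=\alpha$, with $\alpha,\beta\in F$.

A *tree automaton* $B$ has finitely many states, an initial state $h_0$, and transitions $h\to f(h_1,\dots,h_m)$. The set $\operatorname{dom}(h)$ consists of the trees $f(t_1,\dots,t_m)$ for which there is such a transition with $t_j\in\operatorname{dom}(h_j)$ for all $j$.

**Theorem** (Löbel, Luttenberger, Seidl [4]). *Given linear tree transducers $M,M'$ and a tree automaton $B$, one can decide in deterministic polynomial time whether $M(t)=M'(t)$ for all $t\in\operatorname{dom}(h_0)$.*

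Both alphabets are part of the input, and ranks are unbounded. In [4] the automaton $B$ is top-down deterministic. We do not need that assumption.

### Previous work

Plandowski [10] constructed polynomial-size test sets for context-free languages, valid also for morphisms into free groups. He used them to decide morphism equivalence on such languages in polynomial time. Staworko, Laurence, Lemay and Niehren [13] deduced the theorem for transducers that output words and do not reorder subtrees. Boiret and Palenta [2] allowed reordering, by first normalizing the order. For free-group outputs, Seidl, Maneth and Kemper [12] gave a randomized polynomial-time algorithm.

To my knowledge, [4] contains the only previous proof of the full theorem. It has five stages:

1. Determine, by abstract interpretation with compressed primitive roots and cosets, which states have constant or periodic output.
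2. Remove the constant states, characterize periodic products, and sort the periodic blocks of every rule.
3. Prove that equivalent transducers in this form read their subtrees in the same order.
4. Encode the pairs of runs by a context-free grammar and apply Plandowski's test-set theorem.
5. Compare the resulting compressed words by Lohrey's algorithm [5].

### What is new

The contribution is a new proof and algorithm. Stages 1–4, including the test-set theorem, are replaced by two elementary lemmas and two inductions on trees. The transducers are never reordered, and no roots, periods or cosets are computed. Reordering is handled by an observation valid in every group: an identity in which each variable occurs once on each side can be checked by varying only two variables at a time (Lemma 2).

Several ingredients have precedents:

- The three cases behind Lemma 1 (a point, a coset of a cyclic group, the whole group) are those of the lattice in [4].
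- The use of free-group commutation in test-set arguments appears in [10].
- Propagating a few spanning points through a system of rules is familiar from affine program analysis [9]; compare also [12].
- Three-element representatives of languages are used for a different problem in [6].
- The maps $\varphi_X$ below are a two-sided form of the classical delay between word transducers [1].

### The two facts we use

**(F1)** *Two commuting elements of $F\setminus\{1\}$ have the same centralizer.*

This is classical [7, §I.2]. The centralizer of a nontrivial element is a free group with nontrivial centre, so it is cyclic. Hence each of the two centralizers is abelian and contains both elements, and so lies in the other.

A *straight-line program* is a sequence of definitions of group elements. Each element is defined as $1$, a generator, the inverse of a generator, or the product of two earlier elements.

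**(F2)** (Lohrey [5, Theorem 4.5]; see also [11].) *Whether an element of a finitely generated free group, given by a straight-line program, equals $1$ is decidable in deterministic polynomial time.*

The alphabet may be part of the input, since $a_i\mapsto b^iab^{-i}$ embeds $F$ in the free group on $a,b$.

Fact (F2) is stage 5 above, and it only compares individual group elements. Any proof must use or reprove it, because it is a special case of the theorem: let $B$ accept only the derivation tree of the program, let $M$ output the leaves of that tree, and let $M'$ output $1$.

## 2. Two lemmas

A *simple equation* is an equation $axb=cxd$ with constants $a,b,c,d\in F$ and one unknown $x$. The *closure* $\overline S$ of a set $S\subseteq F$ consists of the elements that satisfy every simple equation satisfied by all elements of $S$. Clearly $S\subseteq\overline S$, and $S\subseteq S'$ implies $\overline S\subseteq\overline{S'}$.

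The first lemma says that $F$ behaves like a plane: two points span a line, and a third point off that line spans everything.

**Lemma 1.** *Let $e,y,r\in F$ with $y\ne e$. If $re^{-1}$ commutes with $ye^{-1}$, then $r\in\overline{\{e,y\}}$. Otherwise $\overline{\{e,y,r\}}=F$.*

*Proof.* Suppose that $axb=cxd$ holds at $e$ and $y$, and put $g=c^{-1}a$. The equation reads $x^{-1}gx=db^{-1}$. Since $e$ is a solution, $x$ is a solution if and only if $x^{-1}gx=e^{-1}ge$, that is, if and only if $xe^{-1}$ commutes with $g$.

If $g=1$, every $x$ is a solution. If $g\neq1$, then $g$ commutes with $ye^{-1}\ne1$. By (F1), the solutions are then exactly those $x$ for which $xe^{-1}$ commutes with $ye^{-1}$. Both claims follow. ∎

A *linear term* in $x_1,\dots,x_m$ is an expression

$$P=w_0\,x_{\sigma(1)}\,w_1\cdots x_{\sigma(m)}\,w_m ,$$

where $w_i\in F$ and $\sigma$ is a permutation of $\{1,\dots,m\}$.

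Let $S_1,\dots,S_m\subseteq F$ be sets with chosen base points $e_j\in S_j$. A *probe* is a tuple in $S_1\times\dots\times S_m$ that differs from $\mathbf e=(e_1,\dots,e_m)$ in at most two coordinates. For $m=0$, the empty tuple is the only probe.

**Lemma 2.** *If two linear terms $P,R$ in $x_1,\dots,x_m$ agree on all probes, then they agree on $\overline{S_1}\times\dots\times\overline{S_m}$.*

*Proof.* Let $c_j$ be the value at $\mathbf e$ of the part of $P$ to the left of $x_j$, and put $g_j(x)=c_j\,xe_j^{-1}\,c_j^{-1}$. Then $g_j(e_j)=1$, and

$$P(x_1,\dots,x_m)=g_{\sigma(1)}(x_{\sigma(1)})\cdots g_{\sigma(m)}(x_{\sigma(m)})\cdot P(\mathbf e).\tag{1}$$

Indeed, the $i$-th factor equals $c_{\sigma(i)}\,x_{\sigma(i)}w_i\,c_{\sigma(i+1)}^{-1}$, where $c_{\sigma(1)}=w_0$ and $c_{\sigma(m+1)}$ stands for $P(\mathbf e)$. So the product telescopes.

Write $R$ in the same way, with functions $g'_j$ and its own order of the variables. We now use the probes.

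- The probe $\mathbf e$ gives $P(\mathbf e)=R(\mathbf e)$.
- Varying coordinate $j$ alone then gives $g_j=g'_j$ on $S_j$.
- Suppose that $x_i$ and $x_j$ occur in opposite orders in $P$ and $R$. Varying these two coordinates then shows that $g_i(s_i)$ commutes with $g_j(s_j)$ for all $s_i\in S_i$ and $s_j\in S_j$.

Bubble sort turns the order of $P$ into the order of $R$, and it swaps only adjacent pairs that occur in opposite orders. On $S_1\times\dots\times S_m$, each such swap preserves the product (1). So $P=R$ on this set.

Finally, fixing all variables but one turns $P=R$ into a simple equation. We may therefore replace $S_1$ by $\overline{S_1}$, then $S_2$ by $\overline{S_2}$, and so on. ∎

## 3. The algorithm

### The product automaton

Using the usual emptiness test, delete the states of $B$ with empty domain, together with the transitions that mention them. If $h_0$ is deleted, answer "equivalent".

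Give each transducer a new state $z$ with rules $z(f(x_1,\dots,x_m))\to z(x_1)\cdots z(x_m)$, so that $z$ always outputs $1$. Append $z(x_j)$ to every right-hand side that omits $x_j$, and replace a constant axiom $\alpha$ by $\alpha\,z(t)$. Now every rule uses each of its variables exactly once, and the axioms have the form

$$M(t)=\alpha\,q_0(t)\,\beta,\qquad M'(t)=\alpha'\,q_0'(t)\,\beta' .$$

A *type* is a triple $X=(h,q,q')$ of states of $B$, $M$ and $M'$. Put

$$T_X=\operatorname{dom}(h),\qquad u_X(t)=q(t),\qquad u'_X(t)=q'(t).$$

Each transition $h\to f(h_1,\dots,h_m)$ gives a *production*

$$p\colon X\to f(X_1,\dots,X_m).$$

Here $X_j$ consists of $h_j$ and the two states applied to $x_j$ in the rules for $(q,f)$ and $(q',f)$. Erasing the state names from the right-hand sides of these two rules leaves linear terms $P_p$ and $P'_p$.

By construction, $T_X$ consists of the trees $t=f(t_1,\dots,t_m)$ for which there is such a production $p$ with $t_j\in T_{X_j}$ for all $j$. For these trees,

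$$\begin{aligned}u_X(t)&=P_p\big(u_{X_1}(t_1),\dots,u_{X_m}(t_m)\big),\\ u'_X(t)&=P'_p\big(u'_{X_1}(t_1),\dots,u'_{X_m}(t_m)\big).\end{aligned}\tag{2}$$

Keep only the types reachable through productions from $X_0=(h_0,q_0,q'_0)$. There are polynomially many types and productions, and every $T_X$ is nonempty.

### The four steps

**Step 1: one tree per type.** While there is a production $X\to f(X_1,\dots,X_m)$ such that all $t_{X_j}$ are defined and $t_X$ is not, put $t_X=f(t_{X_1},\dots,t_{X_m})$. This defines a tree $t_X\in T_X$ for every $X$, by induction on the least height of a tree in $T_X$. The algorithm does not write these trees out. It only computes $e_X=u_X(t_X)$ and $e'_X=u'_X(t_X)$, using (2).

**Step 2: one map per type.** The maps $F\to F$ of the form $x\mapsto axb$ form a group under composition. We store such a map as a pair $(a,b)$. Each type $X$ receives one such map $\varphi_X$, intended to convert $u_X(t)$ into $u'_X(t)$. Put

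$$\varphi_{X_0}(x)=\alpha'^{-1}\alpha\,x\,\beta\beta'^{-1},$$

and visit the other types by a graph search from $X_0$. Suppose that $Y$ is first reached from $X$, as the type $X_j$ in a production $p\colon X\to f(X_1,\dots,X_m)$. For all $i\ne j$, substitute $e_{X_i}$ for $x_i$ in $P_p$, and $e'_{X_i}$ for $x_i$ in $P'_p$. This gives maps $\lambda$ and $\lambda'$, respectively, of the form $x\mapsto axb$. Put

$$\varphi_Y=\lambda'^{-1}\circ\varphi_X\circ\lambda .$$

**Step 3: at most three samples per type.** Start with $S_X=\{e_X\}$ for every $X$. A *probe of a production* $p\colon X\to f(X_1,\dots,X_m)$ is a probe for the current sets $S_{X_1},\dots,S_{X_m}$ with base points $e_{X_1},\dots,e_{X_m}$.

While some production $p\colon X\to f(X_1,\dots,X_m)$ has a probe $\mathbf s$ not yet processed for $p$, compute $r=P_p(\mathbf s)$. Add $r$ to $S_X$ in the following two cases, and discard it otherwise:

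- $S_X=\{e_X\}$ and $r\neq e_X$;
- $S_X=\{e_X,y\}$ with $y\ne e_X$, and $re_X^{-1}$ does not commute with $ye_X^{-1}$.

This terminates, because the sets only grow and never have more than three elements.

**Step 4: one identity per production.** Answer "equivalent" if and only if

$$\varphi_X\big(P_p(s_1,\dots,s_m)\big)=P'_p\big(\varphi_{X_1}(s_1),\dots,\varphi_{X_m}(s_m)\big)\tag{3}$$

holds for every production $p\colon X\to f(X_1,\dots,X_m)$ and every probe $(s_1,\dots,s_m)$ of $p$.

## 4. Proof of the theorem

From now on, $S_X$ denotes the set obtained at the end of Step 3.

**Lemma 3.** *For every type $X$, we have $S_X\subseteq u_X(T_X)\subseteq\overline{S_X}$.*

*Proof.* The first inclusion holds at the start of Step 3, and by (2) it is preserved whenever an element is added.

Next, $P_p(\mathbf s)\in\overline{S_X}$ for every production $p$ of $X$ and every probe $\mathbf s$ of $p$. Indeed, when this value was computed, it was added to the sample set, or it equalled $e_X$, or by Lemma 1 it already lay in the closure of the sample set.

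We prove $u_X(t)\in\overline{S_X}$ by induction on $t\in T_X$, for all types at once. Let $t=f(t_1,\dots,t_m)$, with production $p$ as in (2). Let $axb=cxd$ be any simple equation that holds on $S_X$. By the previous paragraph, the linear terms $aP_pb$ and $cP_pd$ agree on all probes of $p$. By Lemma 2 and the induction hypothesis, they agree at $(u_{X_1}(t_1),\dots,u_{X_m}(t_m))$. By (2), this says that $u_X(t)$ satisfies the equation. ∎

For each type $X$, consider the statement

$$u'_X(t)=\varphi_X(u_X(t))\quad\text{for all }t\in T_X .\tag{$I_X$}$$

By the choice of $\varphi_{X_0}$, the transducers are equivalent on $\operatorname{dom}(h_0)$ if and only if $(I_{X_0})$ holds.

**If the transducers are equivalent, the algorithm accepts.** Suppose that $(I_X)$ holds and that $Y=X_j$ was first reached from $X$ as in Step 2. For $t\in T_Y$, apply $(I_X)$ to the tree

$$f(t_{X_1},\dots,t_{X_{j-1}},\,t,\,t_{X_{j+1}},\dots,t_{X_m}).$$

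By (2), we get $\lambda'(u'_Y(t))=\varphi_X(\lambda(u_Y(t)))$, which is $(I_Y)$. Starting from $(I_{X_0})$, we thus obtain $(I_X)$ for every type $X$.

Now let $(s_1,\dots,s_m)$ be a probe of a production $p\colon X\to f(X_1,\dots,X_m)$. By Lemma 3, there are trees $t_j\in T_{X_j}$ with $s_j=u_{X_j}(t_j)$. Put $t=f(t_1,\dots,t_m)$. The left side of (3) equals $u'_X(t)$ by (2) and $(I_X)$. The right side equals $u'_X(t)$ by the statements $(I_{X_j})$ and (2). So (3) holds.

**If the algorithm accepts, the transducers are equivalent.** Both sides of (3) are linear terms in $s_1,\dots,s_m$. By Lemmas 2 and 3, identity (3) therefore holds for all $s_j\in u_{X_j}(T_{X_j})$.

We prove all the statements $(I_X)$ together, by induction on $t$. Let $t=f(t_1,\dots,t_m)\in T_X$, with production $p$ as in (2), and put $s_j=u_{X_j}(t_j)$. The induction hypothesis, (2) and (3) give

$$u'_X(t)=P'_p\big(\varphi_{X_1}(s_1),\dots,\varphi_{X_m}(s_m)\big)=\varphi_X\big(P_p(s_1,\dots,s_m)\big)=\varphi_X(u_X(t)).$$

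In particular, $(I_{X_0})$ holds.

**Running time.** Steps 1 and 2 each use at most one production per type. Since $|S_X|\le3$, a production of rank $m$ has at most

$$1+2m+4\binom m2=2m^2+1$$

probes in the whole run. Each probe costs $O(m+1)$ group operations and at most two equality tests, one in Step 3 and one in Step 4. Every rank $m$ that occurs is at most the input size, because a transition of $B$ lists $m$ states. So the algorithm performs polynomially many multiplications, inversions and equality tests in $F$.

Store all group elements in one shared straight-line program, starting with the constants in the input. Keep a definition of $g^{-1}$ alongside each $g$. Inversion is then free, and a multiplication adds two definitions, for $gk$ and $k^{-1}g^{-1}$. The program therefore has polynomial size throughout. Each test $g=k$ takes polynomial time, by (F2) applied to $gk^{-1}$. This proves the theorem. ∎

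## 5. Remarks

**Other groups.** The proof uses freeness only through (F1) and (F2). It therefore proves the theorem for outputs in any fixed finitely generated group with these two properties. This includes every torsion-free hyperbolic group. In such a group the centralizers of nontrivial elements are cyclic, which gives (F1), and Holt, Lohrey and Schleimer [3] proved (F2) for all hyperbolic groups.

**Earlier special cases.** Since $A^*\subseteq F$, the same proof covers transducers that output words [2, 13]. It also covers morphism equivalence on context-free languages [10]: let $B$ accept the derivation trees of the grammar, and let $M$ and $M'$ output the two images of the derived word. Given the equality test for compressed words, none of these results needs the test-set theorem.
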